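# Penalized estimation for deep neural networks of arbitrary width

Claude

*Autonomous unpublished manuscript*

*Summary.* We prove that the ordinary Lasso has the oracle property in over-parametrized deep tanh networks. The fitted widths may grow with the sample size $T$ at any speed, and the true function may be any network that the architecture can represent. If $T^{1/4}\ll\lambda_T\ll T^{1/2}$, the estimator has exactly the true number of units in every layer with probability tending to one, and its weights are asymptotically normal with the oracle covariance. The threshold $T^{1/4}$ is sharp. With a Bridge penalty and skip connections, the whole graph is recovered, including its depth. No identifiability, non-degeneracy or irrepresentability condition is imposed on the network. Instead we prove two structural results: the irreducible network is the unique representation of least penalty, even among networks of infinite width, and its Fisher information is non-singular at every depth. The applications are (i) regression and classification and (ii) a counting process whose log-intensity is a deep network.

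## 1 Introduction

Our aim is to show that a penalty can turn a deep network with arbitrarily many redundant units into a regular statistical model, from which the true architecture and efficient estimates of the weights are read off in one step.

For regular models, the limit laws of the Lasso and Bridge estimators are due to Knight and Fu [9]. In linear regression the Lasso cannot combine selection consistency with the oracle limit law, and this led to non-convex and adaptive penalties (Fan and Li [3], Zou [19]). Yoshida and Yoshida [18] carried the oracle property over to non-identifiable models. Their principle, which we follow, is that the penalty singles out one parsimonious point of the set of true values. Their conditions call for a parameter of fixed dimension and for a map that describes the true set. They construct this map for two counting process models, one of which is a network with one hidden layer, and they leave more intricate singular models to later work.

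For one hidden layer the picture is fairly complete. Sussmann [15] proved that irreducible networks are identifiable, and Fukumizu [5] proved that their Fisher information is non-singular. White [17] obtained asymptotic normality for a correctly chosen size. Ho and Dinh [8] showed that an adaptive group Lasso finds that size within a fixed larger network.

Less is known for deep networks. Fefferman [4] proved identifiability of generic finite tanh networks, and Vlačić and Bölcskei [16] removed the genericity conditions. Dinh and Ho [2] obtained consistent selection of the input variables. Sun, Song and Liang [14] obtained structure selection for a Bayesian procedure under an identifiability assumption. The recent order selection theory of Mendes [12] allows $o(\log T)$ candidate orders with a BIC-type penalty and leaves perceptrons open. We know of no earlier unconditional proof of architecture recovery or of an oracle limit law for over-parametrized deep networks.

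To see why a convex penalty can succeed, consider a spare unit $a\tanh(wx)$ with small $a$ and $w$. It changes the fitted function by about $awx$, at the price
$$\lambda_T(|a|+|w|)\ge 2\lambda_T|aw|^{1/2}.$$
So the Lasso acts on the effect $aw$ as a Bridge penalty of exponent $1/2$. This property of products of parameters is known; see Hoff [10]. Noise can support an effect of size $T^{-1/2}$, which suggests the threshold $T^{1/4}$.

Two things are needed to turn this into a theorem. First, the estimator must approach the irreducible network. When the widths are unbounded, its limit points are networks with infinitely many units, to which the identifiability results above do not apply. Theorem 3.1 covers such networks. Second, the information must be non-singular there. Theorem 3.2 extends Fukumizu's theorem to every depth. Both proofs examine how complex poles accumulate, an idea of Fefferman [4] developed in [16]. The new ingredient is a sieve argument, which finds poles belonging to a single unit even when infinitely many units compete. Theorems 3.3–3.5 are the statistical results.

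The results concern global maximizers, a correctly specified model, a fixed input dimension and a bounded depth. As with any oracle property, they are pointwise in the true function. We make no claim about optimization algorithms or other activation functions.

Section 2 fixes the notation. Section 3 contains the main results, and Sections 4 and 5 the applications. The proofs are in Sections 6 and 7.

## 2 Preliminary

Fix $p,L\ge1$ and put $\mathcal X=[0,1]^p$. The nodes are arranged in layers: $V_0=\{0,1,\dots,p\}$, finite or countable hidden layers $V_1,\dots,V_L$, and $V_{L+1}=\{o\}$. A *network* is a real family $\theta=(\theta_{ij})$, indexed by the pairs with $i$ in a lower layer than $j$, such that $\|\theta\|_1=\sum|\theta_{ij}|<\infty$. Put $h_0=1$ and $h_i=x_i$ for $1\le i\le p$, and define
$$u_j=\sum_i\theta_{ij}h_i,\qquad h_j=\tanh u_j\quad(j\text{ hidden}),\qquad f_\theta=u_o .$$
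Thus $\theta_{0j}$ is the bias of $j$. We write $\|\theta_j\|=\sum_i|\theta_{ij}|$.

We call $i$ a *parent* of $j$ if $\theta_{ij}\ne0$. A hidden node is *active* if some weight entering or leaving it is nonzero. The network is *layered* if every parent of a node is $0$ or lies in the preceding layer. The *level* of a node is $0$ on $V_0$ and $L+1$ at $o$. For a hidden node it is one plus the largest level of a parent, or $1$ if there is no parent.

A *copy* of a network is obtained by adding or removing inactive nodes, renaming hidden nodes (possibly moving them between layers), and reversing the signs of all weights incident to a hidden node. Copies have the same output.

A finite network is *irreducible* if the following hold.

- **[I1]** Every hidden node is a parent of some node.
- **[I2]** Every hidden node has a parent other than $0$.
- **[I3]** No two hidden nodes have incoming weight vectors that agree up to sign.

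A node violating [I1] can be deleted. A node violating [I2] can be absorbed into biases, and a pair violating [I3] can then be merged. Hence every finite network has the same output as an irreducible one, which is no wider and is layered if the original is. In a layered irreducible network, levels and layers coincide.

We use the following classical inequality.

**Lemma 2.1** (Heilbronn [7], Rohrbach [13]). *For positive integers $\beta_1,\dots,\beta_r$, the integers divisible by none of them have density at least $\prod_k(1-1/\beta_k)$.*

Let $\|\cdot\|_m$ be the norm of the Sobolev space $H^m(\mathcal X)$, and put $s=p$. Functions in $H^s(\mathcal X)$ have a bounded linear extension to the periodic space $H^s$ on a larger cube. Moreover, for $m>s$,
$$\|g\|_\infty\le C\|g\|_s,\qquad \|g\|_s\le C\|g\|_0^{1-s/m}\|g\|_m^{s/m};\tag{2.1}$$
see Adams and Fournier [1].

## 3 Penalized quasi-maximum likelihood estimation for deep networks

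### 3.1 Settings

We consider a quasi-log likelihood
$$\mathcal H_T(f)=\int f\,dS_T-\int b(f)\,d\Lambda_T ,$$
where $S_T$ is a random finite signed measure and $\Lambda_T$ a random finite measure on $\mathcal X$. The function $b$ is smooth, $b''>0$, and $|b^{(r)}(u)|+1/b''(u)\le C_re^{C_r|u|}$ for every $r\ge0$.

For each $T$, choose finite hidden layers of arbitrary sizes. The architecture is either *layered*, or *dense*, meaning that all skip connections are allowed. Let $\Theta_T$ be the set of networks in this architecture with $\|\theta\|_1\le R_T$. For $0<q\le1$, let $\hat\theta_T$ be a measurable maximizer over $\Theta_T$ of
$$\Psi_T(\theta)=\mathcal H_T(f_\theta)-\lambda_T\,Pe(\theta),\qquad Pe(\theta)=\sum_{i,j}|\theta_{ij}|^q .$$

Write $f^*$ for the true function. For a finite measure $\nu$ on $\mathcal X$, put
$$W_T=T^{-1/2}\big(S_T-b'(f^*)\Lambda_T\big),\qquad W_T'=T^{-1/2}(\Lambda_T-T\nu).$$
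We assume the following throughout.

- **[N1]** $f^*=f_{\theta^*}$ for an irreducible network $\theta^*$ that fits in the architecture for all large $T$. Also $\liminf R_T>\|\theta^*\|_1$ and $R_T=o(\log T)$.
- **[N2]** $\nu$ dominates a positive multiple of Lebesgue measure on $\mathcal X$, and $E[W_T(g)^2+W_T'(g)^2]\le C\|g\|_\infty^2$ for all $T$ and all continuous $g$.
- **[N3]** For each continuous $g\neq0$, $W_T(g)$ converges in law to a centered normal variable with positive variance.

By Section 2, the irreducibility in [N1] is no restriction on $f^*$. The choice $R_T=\sqrt{\log T}$ requires no knowledge of $\theta^*$.

### 3.2 The parsimonious true value and its information

The next two theorems are deterministic.

**Theorem 3.1.** *Let $\theta^*$ be irreducible and $0<q\le1$. Every network $\theta$, finite or infinite, with $f_\theta=f_{\theta^*}$ on $\mathcal X$ satisfies $Pe(\theta)\ge Pe(\theta^*)$. Equality holds only if $\theta$ is a copy of $\theta^*$.*

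**Theorem 3.2.** *Let $\theta^*$ be irreducible, with each hidden node placed in the layer given by its level. Then the functions $\partial f_\theta/\partial\theta_{ij}$ at $\theta^*$, taken over all pairs in which $i$ has lower level than $j$, are linearly independent on $\mathcal X$.*

In particular, the Fisher information of a layered irreducible network of any depth is non-singular.

### 3.3 Asymptotic behavior and selection consistency

Among the copies $\theta^\circ$ of $\theta^*$ in the architecture, choose one that minimizes $Pe(\hat\theta_T-\theta^\circ)$. Rename the nodes and change the signs so that this copy is $\theta^*$. The estimator is always read in these coordinates.

For a set $\mathcal A$ of weights containing the support of $\theta^*$, write $\hat\vartheta_T$ and $\vartheta^*$ for the $\mathcal A$-components of $\hat\theta_T$ and $\theta^*$. Let $\dot f$ be the gradient of $f_\theta$ at $\theta^*$ in these components, and put
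$$\langle g,g'\rangle=\int gg'\,b''(f^*)\,d\nu,\qquad \Gamma=\langle\dot f,\dot f^{\top}\rangle .$$
For both choices of $\mathcal A$ below, $\Gamma$ is positive definite by Theorem 3.2. By [N3] and linearity, $W_T(\dot f)\to N(0,\Sigma)$ in law for some $\Sigma$.

**Theorem 3.3** (Lasso). *Let the architecture be layered and $q=1$. Let $\mathcal A$ consist of all weights, including biases, that a layered network may have on the nodes of $\theta^*$. If $\lambda_T/T^{1/4}\to\infty$ and $\lambda_T/T\to0$, then*
$$P\big[\hat\theta_{T,ij}=0\text{ for all }(i,j)\notin\mathcal A\big]\to1,\qquad \hat\vartheta_T-\vartheta^*=O_P(T^{-1/2}+\lambda_T/T).\tag{3.1}$$
*Hence, with probability tending to one, $\hat\theta_T$ has as many active nodes as $\theta^*$ in every layer. If also $\lambda_T/\sqrt T\to0$, then*
$$\sqrt T(\hat\vartheta_T-\vartheta^*)=\Gamma^{-1}W_T(\dot f)+o_P(1)\ \xrightarrow{d}\ N(0,\Gamma^{-1}\Sigma\,\Gamma^{-1}).\tag{3.2}$$

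**Theorem 3.4** (Bridge). *Let the architecture be layered or dense, let $0<q<1$, and let $\mathcal A$ be the support of $\theta^*$. If $\lambda_T/T^{q/2}\to\infty$ and $\lambda_T/T\to0$, then (3.1) holds. Hence, with probability tending to one, $\hat\theta_T$ and $\theta^*$ have the same graph of nonzero weights. If also $\lambda_T/\sqrt T\to0$, then (3.2) holds.*

The lower threshold for the Lasso cannot be improved.

**Theorem 3.5.** *Let the architecture be layered and $q=1$. Suppose that $f^*$ is not constant and that, for large $T$, the last hidden layer is wider than that of $\theta^*$. Assume $T^\epsilon\le\lambda_T=O(T^{1/4})$ for some $\epsilon>0$. Let $\pi_T$ be the probability that $\hat\theta_T$ has as many active nodes as $\theta^*$ in every layer. Then $\limsup\pi_T<1$. If $\lambda_T=o(T^{1/4})$, then $\pi_T\to0$.*

**Remark 3.6.**

(i) The expansion (3.2) is that of the unpenalized estimator which knows $\mathcal A$. Neither it nor the admissible range of $\lambda_T$ depends on the fitted widths.

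(ii) In the dense architecture, $L$ is only an upper bound. Theorem 3.4 recovers the true depth, the skip connections and the relevant inputs.

(iii) Theorem 3.2 can fail if weights between nodes of the same level are included, because
$$(1-\tanh^2u)\tanh2u=2\tanh2u-2\tanh u .$$
This is why Theorem 3.3 is stated for layered networks.

## 4 Regression and classification

Let $(X_n,Y_n)$, $1\le n\le T$, be i.i.d., where $X_n$ has law $\nu$ with a density bounded below on $\mathcal X$. Assume $E[Y_n\mid X_n]=b'(f^*(X_n))$ and $0<\operatorname{Var}(Y_n\mid X_n)\le C$. Put
$$\mathcal H_T(f)=\sum_{n\le T}\{Y_nf(X_n)-b(f(X_n))\}.$$
The choices $b(u)=u^2/2$, $\log(1+e^u)$ and $e^u$ give least squares, logistic regression and Poisson regression.

**Theorem 4.1.** *Under [N1], Theorems 3.3–3.5 apply to this model. If $\operatorname{Var}(Y_n\mid X_n)=\sigma^2b''(f^*(X_n))$, the limit in (3.2) is $N(0,\sigma^2\Gamma^{-1})$.*

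## 5 Counting process whose log-intensity is a deep network

Let $N$ be a counting process with intensity $\exp f^*(X_t)$. The covariate $X$ is predictable, stationary and $\mathcal X$-valued. Its marginal law $\nu$ has a density bounded below, and its strong mixing coefficient $\alpha(t)$ is integrable on $[0,\infty)$. The log likelihood is
$$\mathcal H_T(f)=\int_0^Tf(X_t)\,dN_t-\int_0^Te^{f(X_t)}\,dt .$$
This is a deep counterpart of the superposed hazard model in [18].

**Theorem 5.1.** *Under [N1], Theorems 3.3–3.5 apply to this model, and the limit in (3.2) is $N(0,\Gamma^{-1})$.*

## 6 Proof of Theorems 3.1 and 3.2

All $u_j$ and $h_j$ are real analytic on $\mathbb R^p$. Indeed, suppose the nodes of the lower layers extend, with a common bound, to a complex neighborhood of a point. Then $|u_j|\le C\|\theta_j\|$ there, so $|u_j|\le1$ for all but finitely many $j$. Shrinking the neighborhood takes care of the remaining nodes. Identities on $\mathcal X$ therefore hold on $\mathbb R^p$.

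Call a network *reduced* if its hidden nodes compute non-constant functions, no two of which agree up to sign. Let $\mathcal P_\ell$ be the algebra generated by the sums $\sum c_ih_i$ over nodes of level less than $\ell$, with $\sum|c_i|<\infty$.

**Lemma 6.1.** *Let the network be reduced and $1\le\ell\le L$. Suppose that*
$$\sum_{j\text{ of level }\ell}(a_jh_j+A_jh_j^2)+B=0,\tag{6.1}$$
*where $a_j\in\mathbb R$, $\sum|a_j|<\infty$, $A_j,B\in\mathcal P_\ell$, and only finitely many $A_j$ are nonzero. Then $a_j=0$ and $A_j=0$ for all $j$.*

*Proof.* **Step 1: restriction to a line.** Choose a real line $t\mapsto x^\circ+tv$ with the following properties. No $h_j\pm h_k$ ($j\ne k$ hidden) and no nonzero $A_j$ vanishes identically on it, and every $u_j$ of level one is non-constant on it. These are countably many conditions, each of which holds for almost every $(x^\circ,v)$. From now on all functions are functions of $t$.

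**Step 2: continuation.** Let $\Omega_{-1}$ be the Riemann sphere and $\Omega_0=\mathbb C$. We construct connected open sets $\Omega_\ell\supset\mathbb R$, each obtained from $\Omega_{\ell-1}$ by removing a discrete, relatively closed subset, such that:

> $(D_\ell)$ The nodes of level at most $\ell$ are meromorphic on $\Omega_{\ell-1}$ and holomorphic on $\Omega_\ell$. On each compact subset of $\Omega_{\ell-1}$, all but finitely many of them have no pole and are bounded by a common constant.

This is clear for $\ell=0$. Assume $(D_{\ell-1})$. For $j$ of level $\ell$, the function $u_j$ is holomorphic on $\Omega_{\ell-1}$, and $|u_j|\le C\|\theta_j\|$ on any given compact subset. So $|u_j|\le1$ there for all but finitely many $j$. Each $h_j$ is meromorphic on $\Omega_{\ell-1}$ and has no real pole. Removing the poles of these $h_j$ gives $\Omega_\ell$.

It follows that the elements of $\mathcal P_\ell$ are meromorphic on $\Omega_{\ell-2}$ and holomorphic on $\Omega_{\ell-1}$. Also, an absolutely summable combination of nodes of level at most $\ell$ is holomorphic at each point of $\Omega_{\ell-1}$ where all its terms are.

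**Step 3: poles belonging to one node.** We prove the following by induction on $\ell\ge1$.

> $(P_\ell)$ For every non-empty set $\mathcal J$ of nodes of level $\ell$, there are $j\in\mathcal J$, $t_0\in\Omega_{\ell-2}$ and distinct points $t_n\in\Omega_{\ell-1}$ tending to $t_0$ such that, at each $t_n$, $h_j$ has a pole and no other $h_k$ with $k\in\mathcal J$ has one.

Take any $k\in\mathcal J$. Then $u_k$ has a pole at some $t_0\in\Omega_{\ell-2}$. For $\ell=1$, take $t_0=\infty$. For $\ell\ge2$, apply $(P_{\ell-1})$ to the parents of $k$ of level $\ell-1$.

By $(D_{\ell-1})$, the orders of the poles of the functions $u_k$, $k\in\mathcal J$, at $t_0$ are bounded. Let $\mu\ge1$ be the largest order. In a local coordinate $\tau$ at $t_0$, the maximum principle gives
$$|u_k|\le C\|\theta_k\|\,|\tau|^{-\mu}\qquad(0<|\tau|\le r,\ k\in\mathcal J).\tag{6.2}$$
The coefficients of $\tau^{-\mu}$ are thus summable. Choose $j\in\mathcal J$ whose coefficient has the largest modulus. Change the coordinate so that $u_j=\tau^{-\mu}$, and shrink $r$ so that (6.2) remains valid with another $C$. The numbers $c_k=\lim_{\tau\to0}u_k/u_j$ satisfy $|c_k|\le1$ and $\sum|c_k|<\infty$.

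Fix $\omega$ with $\omega^{-\mu}=\mathrm i\pi/2$. For large real $y$, put
$$\varphi_k(y)=\frac{2}{\mathrm i\pi}\,u_k\big(\tau=\omega y^{-1/\mu}\big).$$
Then $\varphi_j(y)=y$, and $\varphi_k(y)/y$ is a convergent power series in $y^{-1/\mu}$ with constant term $c_k$.

In what follows, $n$ runs over the odd integers $n\ge n_0$, where $n_0$ is so large that the points $\tau_n=\omega n^{-1/\mu}$ lie in the disc. The function $h_j$ has a pole at every $\tau_n$. For $k\ne j$, the function $h_k$ has a pole at $\tau_n$ exactly when $n$ belongs to
$$N_k=\{n:\varphi_k(n)\text{ is an odd integer}\}.$$
We must find infinitely many $n$ outside $\bigcup_{k\ne j}N_k$. We use two facts.

(a) *For all but finitely many $k$, $\#(N_k\cap[1,M])\le C\|\theta_k\|M$ for every $M$.*

By (6.2), $|\varphi_k(n)|\le C\|\theta_k\|M$ for $n\le M$, so at most $2C\|\theta_k\|M$ odd values are available. For all but finitely many $k$ we have $|u_k|<1$ on $|\tau|=r$. By the argument principle, such a $u_k$ takes each value of modulus at least $\pi/2$ at most $\mu$ times in the punctured disc. This proves (a).

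(b) *If $k\ne j$ and $N_k$ has positive upper density, then $N_k\subset\beta_k\mathbb Z$ for an integer $\beta_k\ge2$ with $1/\beta_k\le|c_k|$.*

There is an integer $g\ge1$ such that $n,n+g\in N_k$ for infinitely many $n$. The function $\varphi_k(y+g)-\varphi_k(y)$ is a convergent power series in $y^{-1/\mu}$ with constant term $c_kg$. It is an integer at infinitely many $n$, so it equals $c_kg$ at infinitely many $n$, and hence identically. Thus $c_k$ is rational and $\varphi_k(y)-c_ky$ is periodic. Its derivative tends to zero, so it is a constant $c'$. This constant is real because $N_k\neq\emptyset$.

Since $\Omega_{\ell-1}$ is connected, $u_k=c_ku_j+\mathrm i\pi c'/2$ on $\Omega_{\ell-1}$. Both $u_k$ and $u_j$ are real on $\mathbb R$, so $c'=0$. Now $c_kn$ is an odd integer for $n\in N_k$, so $c_k\ne0$. By Step 1, $c_k\ne\pm1$. The denominator $\beta_k$ of $c_k$ in lowest terms has the required properties. This proves (b).

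By (b), $\sum1/\beta_k<\infty$, so $\delta=\prod_k(1-1/\beta_k)>0$, the product being over the $k$ covered by (b). Let $F$ be a finite subset of $\mathcal J\setminus\{j\}$. Apply Lemma 2.1 to $2$ and to the $\beta_k$ with $k\in F$. It shows that the odd integers outside $\bigcup_{k\in F}N_k$ have lower density at least $\delta/2$. By (a), we can choose $F$ so large that the union of the remaining $N_k$ has upper density less than $\delta/2$. Infinitely many odd integers therefore lie in no $N_k$, which proves $(P_\ell)$.

**Step 4: conclusion.** Suppose that $\mathcal J=\{j:a_j\ne0\text{ or }A_j\ne0\}$ is non-empty. Take $j$, $t_0$ and $t_n$ from $(P_\ell)$. The identity (6.1) extends to $\Omega_{\ell-1}$, and it shows that $a_jh_j+A_jh_j^2$ is holomorphic at every $t_n$.

If $A_j\ne0$, then $A_j(t_n)\ne0$ for large $n$, because $A_j$ is meromorphic at $t_0$. The term $A_jh_j^2$ then has a pole that $a_jh_j$ cannot cancel. If $A_j=0$, then $a_jh_j$ has a pole. Both cases are impossible. ∎

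**Lemma 6.2.** *In a reduced network, if $\sum_ic_ih_i=0$ with $\sum|c_i|<\infty$, the sum being over $V_0$ and the hidden nodes, then all $c_i=0$. Every irreducible network is reduced.*

*Proof.* Apply Lemma 6.1 to each level, starting from the highest. What remains is an affine function of $x$, whose coefficients vanish.

For the second claim, suppose that the layers below $\ell$ form a reduced network. Their nodes are then linearly independent. By [I2] and [I3], the functions $u_j$ in the layers up to $\ell$ are non-constant and distinct up to sign. Induction completes the proof. ∎

*Proof of Theorem 3.1.* Consider the non-constant functions computed by hidden nodes of $\theta$ or $\theta^*$. Select one from each pair $\pm h$, keeping those of $\theta^*$. After sign changes in $\theta$, every non-constant hidden node computes a selected function.

The selected functions are the nodes of a reduced network. To see this, place $h$ in the lowest layer in which either network computes it. Take its incoming weights from one node that does so, adding up the weights of equal parents and moving constant parents into the bias. The resulting weights are summable. By Lemma 6.2, absolutely summable expansions in $1,x_1,\dots,x_p$ and the selected functions are unique.

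Suppose that a node $j$ of $\theta$ and a node $k$ of $\theta^*$ satisfy $u_j=u_k^*$. This holds for the two outputs. Comparing coefficients gives
$$\theta^*_{lk}=\sum_{i:\,h_i=h_l^*}\theta_{ij}\quad(l\ne0),\qquad \theta^*_{0k}=\theta_{0j}+\sum_{i\text{ hidden},\ h_i\text{ constant}}\theta_{ij}h_i .\tag{6.3}$$
In particular, every hidden parent of $k$ is computed by some node of $\theta$. By [I1], every hidden node of $\theta^*$ has a path to the output. So for each such $k$ we can choose a node $j(k)$ of $\theta$ with $u_{j(k)}=u_k^*$, and these nodes are distinct. Put $j(o)=o$.

Since $|h_i|<1$ for constant hidden nodes and $|\cdot|^q$ is subadditive, (6.3) gives
$$Pe(\theta^*)\le\sum_k\sum_i|\theta_{i\,j(k)}|^q\le Pe(\theta).$$
Suppose that equality holds. The second inequality forces every node other than the $j(k)$ to have no parent, so each of these nodes computes $0$. Their outgoing weights contribute nothing to (6.3), so the first inequality forces those weights to vanish too. Now (6.3) says that $\theta$ is a copy of $\theta^*$. ∎

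*Proof of Theorem 3.2.* Let $\delta$ denote differentiation at $\theta^*$ in a direction $(\delta\theta_{ij})$. Then
$$\delta u_j=\sum_i\delta\theta_{ij}\,h_i+\sum_{i\text{ hidden}}\theta_{ij}^*(1-h_i^2)\,\delta u_i .\tag{6.4}$$
Hence $\delta u_j\in\mathcal P_\ell$ if $j$ has level $\ell$. Suppose $\delta u_o=0$. We show by descending induction on $\ell\ge1$ that $\delta u_i=0$ and $\delta\theta_{ij}=0$ for all hidden $i$ of level $\ell$ and all $j$.

Assume this for the higher levels, and let $j$ have level greater than $\ell$. Then (6.4) becomes
$$0=\sum_{i\text{ of level }\ell}\big(\delta\theta_{ij}\,h_i-\theta_{ij}^*\,\delta u_i\,h_i^2\big)+B,\qquad B\in\mathcal P_\ell .$$
By Lemmas 6.1 and 6.2, $\delta\theta_{ij}=0$ and $\theta^*_{ij}\delta u_i=0$. By [I1], each $i$ has some $\theta_{ij}^*\ne0$, so $\delta u_i=0$. This completes the induction.

Finally, (6.4) reduces to $\sum_{i\in V_0}\delta\theta_{ij}h_i=0$, so the remaining components of $\delta\theta$ vanish as well. ∎

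## 7 Proof of Theorems 3.3–3.5, 4.1 and 5.1

We begin with estimates that do not depend on the widths.

**Lemma 7.1.** *For each $m$ there is $C=C(m,p,L)$ with the following property. If $R\ge1$ and $\theta,\theta'$ are networks on the same nodes with $\|\theta\|_1,\|\theta'\|_1\le R$, then*
$$\|f_\theta\|_{C^m}\le CR^C,\qquad\|f_\theta-f_{\theta'}\|_{C^m}\le CR^C\|\theta-\theta'\|_1 .$$
*If $\theta'$ is obtained from $\theta$ by setting to zero all weights incident to some set of hidden nodes, then*
$$\|f_\theta-f_{\theta'}\|_{C^m}\le CR^C\|\theta-\theta'\|_1^2 .$$

*Proof.* All derivatives of $\tanh$ are bounded on $\mathbb R$. Hence, in the norm of $C^m(\mathcal X)$,
$$\|\tanh u-\tanh u'\|\le C(1+\|u\|+\|u'\|)^m\|u-u'\| .$$
Also $\|u_j\|\le\|\theta_j\|\sup_i\|h_i\|$, the supremum being over the lower layers. Induction on the layers gives the first two bounds.

For the third, put $\rho=\|\theta-\theta'\|_1$. A deleted node has $\|\theta_j\|\le\rho$, so $\|h_j\|\le CR^C\rho$. The outgoing weights of the deleted nodes have total modulus at most $\rho$. These nodes therefore contribute at most $CR^C\rho^2$ to any remaining $u_k$, and the same induction applies. ∎

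**Lemma 7.2.** *Let $\theta^n$ be finite networks with $\limsup Pe(\theta^n)\le Pe(\theta^*)$ and $\|f_{\theta^n}-f^*\|_0\to0$. Then there are copies $\theta^{\circ n}$ of $\theta^*$ with $Pe(\theta^n-\theta^{\circ n})\to0$. For large $n$ they use only nodes of $\theta^n$, and they are layered if the $\theta^n$ are.*

*Proof.* It suffices to argue along subsequences. We have $\|\theta^n\|_1\le Pe(\theta^n)^{1/q}\le R$ for some $R$. In each hidden layer, order the nodes by decreasing total modulus of their incident weights, and append infinitely many inactive nodes. Along a subsequence, every weight converges. By Fatou's lemma, the limit is a network $\theta^\infty$ with $Pe(\theta^\infty)\le Pe(\theta^*)$.

For $n\le\infty$, a node of rank greater than $M$ satisfies $|h_j|\le\|\theta^n_j\|\le2R/M$ on $\mathcal X$. Deleting all such nodes changes the output by at most $C/M$, uniformly in $n$. For fixed $M$, the truncated networks converge. Hence $f_{\theta^n}\to f_{\theta^\infty}$ uniformly, and $f_{\theta^\infty}=f^*$.

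By Theorem 3.1, $\theta^\infty$ is a copy of $\theta^*$. On its finite support, the penalty of $\theta^n$ tends to $Pe(\theta^*)$. The penalty of the remaining weights therefore tends to zero. ∎

We next expand the quasi-likelihood. Put
$$B(f)=b(f)-b(f^*)-b'(f^*)(f-f^*),\qquad K(f)=\int B(f)\,d\nu .$$
Then
$$\mathcal H_T(f)-\mathcal H_T(f^*)=-TK(f)+\sqrt T\,\{W_T(f-f^*)-W_T'(B(f))\}.\tag{7.1}$$

Expand the periodic extension of $g\in H^s$ in the Fourier basis $(e_k)_{k\in\mathbb Z^p}$. The Cauchy–Schwarz inequality gives $|W_T(g)|+|W_T'(g)|\le\xi_T\|g\|_s$, where
$$\xi_T^2=C\sum_k(1+|k|)^{-2s}\big(|W_T(e_k)|^2+|W_T'(e_k)|^2\big).$$
By [N2] and $2s>p$, we have $\xi_T=O_P(1)$.

Write $d(f)=\|f-f^*\|_{L^2(\nu)}$. For outputs $f,f'$ of networks in $\Theta_T$, we obtain
$$\mathcal H_T(f)-\mathcal H_T(f')\le-T\{K(f)-K(f')\}+C_*\xi_T\sqrt T\,\|f-f'\|_s,\qquad K(f)\ge d(f)^2/C_* .\tag{7.2}$$
By Lemma 7.1, the growth condition on $b$ and $R_T=o(\log T)$, we may take $C_*=T^{o(1)}$. On networks with bounded $\|\theta\|_1$, we may take $C_*$ constant.

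Formula (7.1) also shows that, for random $g_T$ with $\|g_T\|_{C^s}=O_P(1)$,
$$\mathcal H_T(f^*+T^{-1/2}g_T)-\mathcal H_T(f^*)=W_T(g_T)-\tfrac12\langle g_T,g_T\rangle+o_P(1).\tag{7.3}$$

Below, $\hat f=f_{\hat\theta_T}$ and $d=d(\hat f)$.

**Lemma 7.3.** *If $T^\epsilon\le\lambda_T=o(T)$ for some $\epsilon>0$, then $Pe(\hat\theta_T-\theta^*)\to0$ in probability.*

*Proof.* Choose $m>s$ with $\eta=s/m<\epsilon$. By (2.1), [N2] and Lemma 7.1, $\|\hat f-f^*\|_s\le T^{o(1)}d^{1-\eta}$. By (7.2) and Young's inequality,
$$\mathcal H_T(\hat f)-\mathcal H_T(f^*)\le \xi_TT^{1/2+o(1)}d^{1-\eta}-T^{1-o(1)}d^2\le O_P\big(T^{\eta/(1+\eta)+o(1)}\big)=o_P(\lambda_T).$$
Since $\Psi_T(\hat\theta_T)\ge\Psi_T(\theta^*)$, this gives $Pe(\hat\theta_T)\le Pe(\theta^*)+o_P(1)$.

We may now use (7.2) with a constant $C_*$. It yields $Td^2\le O_P(\sqrt T)+C\lambda_T$, so $d\to0$ in probability. Lemma 7.2 completes the proof. ∎

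*Proof of Theorems 3.3 and 3.4.* Put $\kappa=2$ for Theorem 3.3 and $\kappa=1/q$ for Theorem 3.4. In both cases $\kappa>1$ and
$$\gamma_T:=\lambda_TT^{-1/(2\kappa)}\to\infty .$$
Choose $m$ with $\eta=s/m\le1/(2\kappa)$. Let $\bar f$ be the output of the pruned network, which keeps only the $\mathcal A$-components of $\hat\theta_T$. Put
$$t=|\hat\vartheta_T-\vartheta^*|,\qquad\rho=\sum_{(i,j)\notin\mathcal A}|\hat\theta_{T,ij}|^q .$$
By Lemma 7.3, $t$ and $\rho$ tend to zero in probability. We work on the event that both are small.

We have
$$\|\hat f-\bar f\|_{C^m}\le C\rho^\kappa,\qquad Pe(\hat\theta_T)-Pe(\theta^*)\ge\rho-Ct,\qquad t\le C(d+\rho^\kappa).\tag{7.4}$$
For the Lasso, the first bound is the last assertion of Lemma 7.1, because the weights outside $\mathcal A$ are those incident to spare nodes. For the Bridge, it follows from the Lipschitz bound in Lemma 7.1, because those weights have total modulus at most $\rho^{1/q}$. The second bound holds because the penalty is Lipschitz near $\vartheta^*$ in the $\mathcal A$-components. The third follows from the first and from $d(\bar f)\ge ct$, which holds because $\Gamma$ is positive definite.

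**Step 1: rates.** By (7.4), $\|\hat f-f^*\|_m\le C(d+\rho^\kappa)$. So (2.1) gives
$$\|\hat f-f^*\|_s\le C(d+d^{1-\eta}\rho^{\kappa\eta}).$$
Set $x=\sqrt T\,d$ and $y=\sqrt T\rho^\kappa$, so that $\lambda_T\rho=\gamma_Ty^{1/\kappa}$. From $\Psi_T(\hat\theta_T)\ge\Psi_T(\theta^*)$, (7.2) and (7.4),
$$cx^2+\lambda_T\rho\le C\xi_T(x+x^{1-\eta}y^\eta)+C\lambda_TT^{-1/2}x+C\lambda_T\rho^\kappa .\tag{7.5}$$
The last term is $o_P(1)\lambda_T\rho$. By Young's inequality and $2\eta\le1/\kappa$,
$$C\xi_Tx^{1-\eta}y^\eta\le\tfrac c4x^2+O_P(1)\,y^{2\eta/(1+\eta)}\le\tfrac c4x^2+O_P(1)(1+y^{1/\kappa}).$$
Since $\gamma_T\to\infty$, the term $y^{1/\kappa}$ is absorbed by $\lambda_T\rho$. Hence $x^2+\lambda_T\rho=O_P(1+\lambda_T^2/T)$. Put
$$\delta_T=T^{-1/2}+\lambda_T/T,\qquad r_T=1/\lambda_T+\lambda_T/T .$$
We have shown that $d=O_P(\delta_T)$ and $\rho=O_P(r_T)$. The assumptions on $\lambda_T$ give $r_T^\kappa=o(\delta_T)$, so $t=O_P(\delta_T)$ by (7.4).

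**Step 2: exact zeros.** The pruned network belongs to $\Theta_T$, so $\lambda_T\rho\le\mathcal H_T(\hat f)-\mathcal H_T(\bar f)$. By Taylor's formula,
$$K(\bar f)-K(\hat f)\le C(d\rho^\kappa+\rho^{2\kappa}).$$
Thus (7.2) and Step 1 give $\lambda_T\rho\le O_P(T\delta_T)\rho^\kappa$. Since $T\delta_T^2/\lambda_T\le2r_T$,
$$\rho\le O_P(r_T/\delta_T)\,\rho^{\kappa-1}\rho=O_P(r_T^\kappa/\delta_T)\,\rho=o_P(1)\,\rho .$$
So $\rho=0$ with probability tending to one. This proves (3.1).

**Step 3: limit law.** Suppose $\lambda_T=o(\sqrt T)$. For random $u=O_P(1)$, consider the network with $\mathcal A$-components $\vartheta^*+T^{-1/2}u$ and no other weights. It lies in $\Theta_T$ with probability tending to one, and its penalty term differs from that of $\theta^*$ by $o_P(1)$. By (7.3), its value of $\Psi_T$ is
$$\Psi_T(\theta^*)+u^\top W_T(\dot f)-\tfrac12u^\top\Gamma u+o_P(1).\tag{7.6}$$
Apply this to $\hat u=\sqrt T(\hat\vartheta_T-\vartheta^*)$ and to $u_T=\Gamma^{-1}W_T(\dot f)$. The maximality of $\hat\theta_T$ gives $(\hat u-u_T)^\top\Gamma(\hat u-u_T)=o_P(1)$, which proves (3.2). ∎

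*Proof of Theorem 3.5.* Take $\mathcal A$ as in Theorem 3.3 and put $E_T=\{\rho=0\}$. By Lemma 7.3, $\pi_T=P[E_T]+o(1)$. On $E_T$, inequality (7.5), whose derivation did not use $\gamma_T\to\infty$, gives $\hat u=O_P(1)$. By (7.6),
$$\Psi_T(\hat\theta_T)-\Psi_T(\theta^*)\le\tfrac12u_T^\top\Gamma u_T+o_P(1)\quad\text{on }E_T .\tag{7.7}$$

Let $i\neq0$ be a node of $\theta^*$ in layer $L-1$. The function $h_i$ is the derivative of the output with respect to the skip weight $(i,o)$. By Theorem 3.2, it is not in the span of the components of $\dot f$. Write $h_i=w^\top\dot f+\phi$, with $\phi$ orthogonal to that span for $\langle\cdot,\cdot\rangle$. Then $a=\langle\phi,\phi\rangle>0$. By [N3], $Z_T=W_T(\phi)$ converges in law to a non-degenerate normal variable $Z$. Put $v=Z_T/a$.

We construct a competitor. Give it the $\mathcal A$-components $\vartheta^*+T^{-1/2}(u_T-vw)$. Add one spare node in layer $L$, with weight $|v|^{1/2}T^{-1/4}$ from $i$ and weight $\operatorname{sgn}(v)|v|^{1/2}T^{-1/4}$ to the output. In $C^s$, the output of this network is
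$$f^*+T^{-1/2}\big(u_T^\top\dot f+v\phi+o_P(1)\big).$$
By (7.3), its value of $\Psi_T-\Psi_T(\theta^*)$ is
$$\tfrac12u_T^\top\Gamma u_T+\frac{Z_T^2}{2a}-2\lambda_TT^{-1/4}\Big(\frac{|Z_T|}{a}\Big)^{1/2}+o_P(1).$$
The competitor lies in $\Theta_T$ with probability tending to one. Comparing with (7.7), and writing $\gamma=\limsup\lambda_TT^{-1/4}$, we obtain
$$\limsup P[E_T]\le P\big[|Z|^{3/2}\le4\gamma\sqrt a\,\big].$$
The right-hand side is less than one, and it is zero when $\gamma=0$. ∎

*Proof of Theorem 4.1.* Take $S_T=\sum Y_n\delta_{X_n}$ and $\Lambda_T=\sum\delta_{X_n}$. Then $W_T(g)$ and $W_T'(g)$ are normalized sums of centered i.i.d. variables with variance at most $C\|g\|_\infty^2$. This gives [N2]. The central limit theorem gives [N3], with limit variance $E[g(X_1)^2\operatorname{Var}(Y_1\mid X_1)]$. Under the last assumption of the theorem, $\Sigma=\sigma^2\Gamma$. ∎

*Proof of Theorem 5.1.* Take $b=\exp$, $S_T=\int_0^T\delta_{X_t}\,dN_t$ and $\Lambda_T=\int_0^T\delta_{X_t}\,dt$. The covariance inequality for strong mixing gives
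$$E[W_T'(g)^2]\le8\|g\|_\infty^2\int_0^\infty\alpha(t)\,dt .$$
The process $\sqrt T\,W_T(g)$ is a martingale with bounded jumps and predictable quadratic variation $\int_0^Tg(X_t)^2e^{f^*(X_t)}dt$. This gives [N2]. Divided by $T$, the quadratic variation converges in probability to $\langle g,g\rangle$. The martingale central limit theorem [11] then gives [N3] with $\Sigma=\Gamma$. ∎
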